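\documentclass[12pt]{amsart}
\usepackage{amsmath,amssymb}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{example}[theorem]{Example}
\newtheorem{remark}[theorem]{Remark}
\newcommand{\zz}{\mathbb Z}
\newcommand{\rr}{\mathbb R}
\newcommand{\spinc}{\mathrm{Spin}^c}
\newcommand{\st}{\mathfrak t}
\DeclareMathOperator{\im}{Im}

\begin{document}

\title[Elkies' theorem for a given discriminant group]{Elkies' theorem for a given discriminant group and applications to rational homology spheres}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Among definite integral forms of given rank presenting a given finite abelian $p$-group, the diagonal form is the only one of greatest covering radius, and the same holds for the dual forms. This gives lower bounds for the least, greatest and mean correction terms of a rational homology sphere which bounds a negative-definite four-manifold. The bounds add under connected sum, and they have refinements involving the linking pairing. For groups of odd prime power order they are all sharp. For arbitrary groups we obtain weaker bounds which are still linear in the number of cyclic summands.
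\end{abstract}

\maketitle

\section{Introduction}

Suppose that a rational homology three-sphere $Y$ is the boundary of a smooth negative-definite four-manifold $X$. Ozsv\'ath and Szab\'o \cite[Theorem 9.6]{osz} proved that every $\mathfrak s\in\spinc(X)$ satisfies
\begin{equation}\label{eq:os}
c_1(\mathfrak s)^2+b_2(X)\le 4d(Y,\mathfrak s|_Y),
\end{equation}
where $d$ is the correction term. To turn this into a condition on $Y$ alone one needs short characteristic vectors in a lattice of unknown rank. The model for such a statement is the following.

\begin{theorem}[\cite{elkies}]
A positive-definite unimodular lattice of rank $n$ has a characteristic vector of square at most $n$. It has one of square less than $n$ unless it is $\zz^n$.
\end{theorem}

Owens and Strle \cite{os1} proposed two extensions to arbitrary determinant. When $H_1(X;\zz)$ is torsion-free and $h=|H_1(Y;\zz)|$, these say that $4d\ge1-h$ for the spin structures on $Y$, and that $4d\ge1-1/h$ (or $4d\ge1$, if $h$ is even) for some $\spinc$ structure. They proved the second in \cite{os2}. They also predicted \cite[Remark 4.2]{os1} that better bounds would result from using the group $H_1(Y;\zz)$ and its linking pairing in place of its order. Bounds of this kind are the subject of this paper.

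For a finite abelian group $G$ with invariant factors $d_i$, put
$$\alpha(G)=\sum_i\Big(1-\frac1{d_i}\Big),\qquad \beta(G)=\sum_i(d_i-1),$$
$$\gamma(G)=2\sum_i(d_i-1)\log_2d_i.$$

\begin{theorem}\label{thm:top}
Let $Y$ be a rational homology sphere such that $G=H_1(Y;\zz)$ is a $p$-group. If $Y$ bounds a negative-definite $X$ with $H_1(X;\zz)$ torsion-free, then
$$\min_{\st}d(Y,\st)\ge-\frac{\beta(G)}4,\qquad \max_{\st}d(Y,\st)\ge\frac{\alpha(G)}4,$$
$$\frac1{|G|}\sum_{\st}d(Y,\st)\ge\frac{2\alpha(G)-\beta(G)}{12},$$
where $\st$ ranges over $\spinc(Y)$. Equality in either of the first two inequalities forces the intersection form of $X$ to be diagonal.
\end{theorem}

The first and third bounds are attained for every $p$-group, and the second for every $p$-group with $p$ odd. The first applies to all $\spinc$ structures, whether spin or not. For $G=(\zz/3)^r$ the theorem gives $\min d\ge-r/2$ and $\max d\ge r/6$. The corresponding bounds in terms of the order are $(1-3^r)/4$ and a number less than $1/4$.

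We do not obtain sharp constants for all groups. What we prove in general is this.

\begin{theorem}\label{thm:gen}
Let $Y$ and $X$ be as in Theorem \ref{thm:top}, but with $G$ arbitrary. Then for every Sylow subgroup $G_p$ of $G$,
$$\min_{\st}d(Y,\st)\ge-\frac{\gamma(G)}4,\qquad \max_{\st}d(Y,\st)\ge\frac{\alpha(G_p)}4.$$
In particular $G$ can be generated by at most $8\max_{\st}d(Y,\st)$ elements.
\end{theorem}

In Section \ref{sec:lat} we state the results on lattices and reduce them to an estimate for the mean square distance to a lattice. That estimate is proved in Section \ref{sec:wr}. The proofs in \cite{elkies,os1} study a single theta series at the cusps. We use instead a Wronskian of the theta series of all the characteristic classes. Its weight is governed by an interpolation problem, and this is where the group enters. Section \ref{sec:app} contains the applications, including the dependence on the linking pairing and the case where $H_1(X;\zz)$ has torsion.

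\section{Generalisations of Elkies' theorem}\label{sec:lat}

All lattices are of full rank in Euclidean space $\rr^n$, and $L'$ denotes the dual of $L$. If $L$ is integral, a \emph{characteristic covector} is an element $y\in L'$ with $(y,v)\equiv|v|^2 \pmod 2$ for all $v\in L$. These form a coset of $2L'$. Those which lie in $L$ are the \emph{characteristic vectors}.

For any lattice $L$ let
$$D_L(x)=\min_{v\in L}|x-v|^2,$$
and let $I(L)$ be the mean value of $D_L$ on $\rr^n/L$. Equivalently, $I(L)$ is the mean of $|x|^2$ over the Voronoi cell $V_L=\{x: D_L(x)=|x|^2\}$. The maximum of $D_L$ is the square of the covering radius. The least square in a coset $y+2L$ is $4D_L(y/2)$.

Let $p$ be a prime. We call $L$ \emph{$p$-primary of type $(m_1,\dots,m_n)$} if each $m_i$ is an integer power of $p$, possibly with negative exponent, and $L'$ has a basis $f_1,\dots,f_n$ for which $m_1f_1,\dots,m_nf_n$ is a basis of $L$. In that case $L'$ is $p$-primary of type $(1/m_1,\dots,1/m_n)$. An integral lattice whose determinant is a power of $p$ is $p$-primary. Its type is the list of invariant factors of $L'/L$, padded with ones.

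\begin{theorem}\label{thm:moment}
\begin{enumerate}
\item[(a)] If $L$ is $p$-primary of type $(m_1,\dots,m_n)$, then $12I(L)\le m_1+\dots+m_n$.
\item[(b)] If $L$ is any integral lattice, then $12I(L)\le n+\gamma(L'/L)$.
\end{enumerate}
\end{theorem}

The next proposition converts this into information at individual points. The inequality in the case $M=L$ is a theorem of Magazinov \cite{mag}, conjectured by Haviv, Lyubashevsky and Regev.

\begin{proposition}\label{prop:mag}
Let $L\subset M$ be lattices. For every $x\in\rr^n$,
$$\frac1{[M:L]}\sum_{m\in M/L}D_L(x+m)\le I(L)+2I(M).$$
In particular $D_L(x)\le3I(L)$. If $D_L(x)=3I(L)$ for some $x$, then $L$ has an orthogonal basis.
\end{proposition}

\begin{proof}
Let $w\in L$ be nearest to $x-v$. By the parallelogram law,
\begin{equation}\label{eq:par}
\begin{split}
D_L(x)+D_L(x-2v)&\le|x-w|^2+|x-2v-w|^2\\
&=2D_L(x-v)+2|v|^2.
\end{split}
\end{equation}
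Write $g(x)$ for the left side of the inequality to be proved. It is $M$-periodic with mean $I(L)$, and (\ref{eq:par}) gives $g(x)+g(x-2v)\le2g(x-v)+2|v|^2$. If $v$ is uniformly distributed in $V_M$, then both $v$ and $2v$ are uniformly distributed modulo $M$. Averaging yields $g(x)+I(L)\le2I(L)+2I(M)$.

Now suppose that $D_L(x)=3I(L)$. Then (\ref{eq:par}) is an equality for all $v\in V_L$, so $w$ is nearest to $x$ and also to $x-2v$. Thus if $P$ is the set of lattice points nearest to $x$, the cells $w+V_L$ with $w\in P$ cover $x-2V_L$. Comparing volumes gives $|P|\ge2^n$. Two points of $P$ cannot be congruent modulo $2L$, since their midpoint would be a lattice point nearer to $x$. So $P$ has exactly one point in each class of $L/2L$.

For $w,w'\in P$ the vector $w-w'$ is shortest in its class modulo $2L$. Indeed, if $w-w'+2r$ were shorter, then $w+r$ and $w'-r$ would have a smaller sum of squared distances to $x$ than $w$ and $w'$.

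Call a nonzero $v\in L$ \emph{relevant} if $\pm v$ are the only shortest vectors in $v+2L$. By Voronoi's theorem these are the vectors which define the facets of $V_L$ \cite[Ch.~21]{cs}, so they generate $L$. Let $u\ne\pm v$ be relevant and let $w\in P$. By the above we may choose the signs of $u$ and $v$ so that $w+u$ and $w+v$ lie in $P$. The point of $P$ congruent to $w+u+v$ has the form $w+u\pm v$ and also the form $w+v\pm u$, so it equals $w+u+v$. A parallelogram inscribed in a sphere is a rectangle, and therefore $(u,v)=0$. The relevant vectors, taken up to sign, form an orthogonal basis.
\end{proof}

\begin{corollary}\label{cor:elkies}
Let $L$ be an integral lattice of rank $n$ for which $G=L'/L$ is a $p$-group. Then
\begin{enumerate}
\item[(a)] every coset of $2L$ in $\rr^n$ has an element of square at most $n+\beta(G)$;
\item[(b)] every coset of $2L'$ in $\rr^n$ has an element of square at most $n-\alpha(G)$.
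\end{enumerate}
Both bounds can be made strict unless $L$ is diagonal.
\end{corollary}

\begin{proof}
Apply Theorem \ref{thm:moment}(a) and Proposition \ref{prop:mag} to $L$ and to $L'$. One of these lattices has an orthogonal basis exactly when the other does.
\end{proof}

Applied to characteristic vectors and covectors, parts (a) and (b) are the analogues for the group $G$ of Conjectures 2.1 and 2.2 of \cite{os1}.

\section{The Wronskian}\label{sec:wr}

In this section we prove Theorem \ref{thm:moment}. Let $L$ be an integral lattice of determinant $\delta$. Choose a basis $f_1,\dots,f_n$ of $L'$ such that $d_1f_1,\dots,d_nf_n$ is a basis of $L$, where $d_1|d_2|\cdots|d_n$. Let $e_1,\dots,e_n$ be the basis dual to the $f_i$. We use the coordinates $x_i=(x,e_i)$ and write $x^j=\prod x_i^{j_i}$ and $|j|=\sum j_i$ for $j\in\zz_{\ge0}^n$. A set $J\subset\zz_{\ge0}^n$ is \emph{closed downwards} if decreasing an entry of an element of $J$ within $\zz_{\ge0}$ gives an element of $J$.

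Let $C$ be the set of halves of characteristic covectors, and fix $u\in C$. Then $C=u+L'$ consists of $\delta$ cosets of $L$. Choose $a_0\in\rr^n$ generically, so that in each $c\in C/L$ there is a unique point $s_c$ minimising $|s_c+a_0|$. Then $s_c+a_0$ lies in the interior of $V_L$. Set
$$S=\{s_c-u : c\in C/L\}\subset L'.$$
In coordinates, $S$ is a subset of $\zz^n$ mapping bijectively onto $\bigoplus\zz/d_i$.

\begin{proposition}\label{prop:key}
Suppose that $J$ is closed downwards and that the monomials $x^j$, $j\in J$, restrict to a basis of the space of functions on $S$. Then
$$12I(L)\le n+\frac2\delta\sum_{j\in J}|j|.$$
\end{proposition}

For $\delta=1$ this is a form of the positivity of the height of a theta divisor; compare the formula of de Jong and Shokrieh \cite{djs}, in which the second moment of a Voronoi cell occurs. The method below, of restricting a Jacobi form to torsion points and reading off its orders at the cusp, is familiar from \cite{ez,gsz}.

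For $c\in C/L$, $\tau$ in the upper half-plane and $z\in\mathbb C^n$, define
$$\theta_c(\tau,z)=\sum_{x\in c}e^{\pi i\tau|x|^2+2\pi i(x,z+u)}.$$
The pairing is extended bilinearly. Let $\partial_i$ be differentiation in $z$ along $e_i$, and put
$$W(\tau,z)=\det\big(\partial^j\theta_c(\tau,z)\big)_{c\in C/L,\ j\in J},\qquad k=\frac{n\delta}2+\sum_{j\in J}|j|.$$

\begin{lemma}\label{lem:inv}
The function
$$\|W\|(\tau,z)=(\im\tau)^{k/2}e^{-\pi\delta|\im z|^2/\im\tau}\,|W(\tau,z)|$$
is unchanged by $(\tau,z)\mapsto(\tau+1,z)$, by $(\tau,z)\mapsto(-1/\tau,z/\tau)$, and by translation of $z$ through $\tau L+L$.
\end{lemma}

\begin{proof}
Since $J$ is closed downwards, the Leibniz rule shows that multiplying all the $\theta_c$ by one holomorphic function $g(z)$ multiplies $W$ by $g^\delta$.

For $v\in L$ we have $\theta_c(\tau,z+v)=\pm\theta_c(\tau,z)$ and
$$\theta_c(\tau,z+\tau v)=\pm e^{-\pi i\tau|v|^2-2\pi i(v,z)}\theta_c(\tau,z).$$
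This gives the invariance under translation. As $2x$ is characteristic for $x\in C$, the value of $|x|^2$ modulo $2$ is constant on $c$. So $\tau\mapsto\tau+1$ multiplies each $\theta_c$ by a constant of modulus one.

Finally, choose $x_c\in c$. Poisson summation gives
$$\theta_c(-1/\tau,z/\tau)=(\tau/i)^{n/2}e^{\pi i(z,z)/\tau}\sum_{c'\in C/L}U_{cc'}\theta_{c'}(\tau,z),$$
$$U_{cc'}=\delta^{-1/2}e^{2\pi i(u,x_c)-2\pi i(x_{c'},\,x_c+u)}.$$
Both $x_c+u$ and $x_{c'}-u$ run through $L'/L$. Hence $U$ is the Fourier matrix of $L'/L$ with its rows multiplied by numbers of modulus one, and $|\det U|=1$. Differentiating and taking determinants, we find
$$|W(-1/\tau,z/\tau)|=|\tau|^k\,\big|e^{\pi i\delta(z,z)/\tau}\big|\,|W(\tau,z)|.$$
The remaining invariance follows from the identity
$$\frac{|\im(z/\tau)|^2}{\im(-1/\tau)}=\frac{|\im z|^2}{\im\tau}-\im\frac{(z,z)}\tau.$$
\end{proof}

\begin{proof}[Proof of Proposition \ref{prop:key}]
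For $a,b\in\rr^n$ consider the holomorphic function
$$f_{a,b}(\tau)=e^{\pi i\delta\tau|a|^2}W(\tau,\tau a+b).$$
It is the determinant of the matrix with entries
\begin{equation}\label{eq:entry}
(2\pi i)^{|j|}\sum_{x\in c}x^j\,e^{\pi i\tau|x+a|^2+2\pi i(x,b+u)}.
\end{equation}
Put $E(a)=\sum_cD_L(x_c+a)$. This is a continuous $L$-periodic function with mean $\delta I(L)$. From (\ref{eq:entry}),
\begin{equation}\label{eq:decay}
f_{a,b}(\tau)=O\big(e^{-\pi E(a)\im\tau}\big)\qquad\text{for }\im\tau\ge1.
\end{equation}

We first check that $W$ is not identically zero. As $t\to\infty$, the quantity $e^{\pi E(a_0)t}f_{a_0,0}(it)$ tends to a nonzero multiple of $\det(s_c^{\,j})$. The span of the $x^j$ with $j\in J$ is invariant under translation, so this determinant is nonzero by hypothesis. Fix $\tau_0$ with $W(\tau_0,\cdot)\not\equiv0$.

Let $\nu_{a,b}(\tau)=(\im\tau)^{k/2}|f_{a,b}(\tau)|=\|W\|(\tau,\tau a+b)$. By Lemma \ref{lem:inv} this depends only on $a$ and $b$ modulo $L$, and
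\begin{equation}\label{eq:perm}
\nu_{a,b-a}(\tau+1)=\nu_{a,b}(\tau)=\nu_{-b,a}(-1/\tau).
\end{equation}
For a positive integer $N$ let $T_N$ be the set of pairs $(a,b)\in(N^{-1}L/L)^2$ with $\nu_{a,b}\not\equiv0$. The omitted pairs lie in $\{(a,b):\nu_{a,b}(\tau_0)=0\}$, which is a closed subset of $(\rr^n/L)^2$ of measure zero. The $N$-torsion points become equidistributed as $N\to\infty$, so the proportion omitted tends to zero. It follows that
\begin{equation}\label{eq:limit}
\frac1{|T_N|}\sum_{(a,b)\in T_N}E(a)\longrightarrow\delta I(L).
\end{equation}

Let $\eta$ be the Dedekind eta function. It has no zeros, $(\im\tau)^{1/4}|\eta(\tau)|$ is invariant under the modular group, and $|\eta(\tau)|\sim e^{-\pi\im\tau/12}$ at the cusp. Choose a representative of each pair in $T_N$ and form the nonzero holomorphic function
$$R=\prod_{(a,b)\in T_N}\frac{f_{a,b}}{\eta^{2k}}.$$
By (\ref{eq:perm}), $|R|$ is invariant under the modular group. If the left side of (\ref{eq:limit}) exceeded $k/6$, then $R$ would tend to zero at the cusp by (\ref{eq:decay}). Then $|R|$ would attain a maximum in the upper half-plane, so $R$ would be constant and hence zero. We conclude that $\delta I(L)\le k/6$, which is the required inequality.
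\end{proof}

It remains to interpolate on $S$ with polynomials of small degree. When $\delta$ is a prime power, $S$ behaves exactly like the box $\prod\{0,\dots,d_i-1\}$.

\begin{lemma}\label{lem:box}
If $\delta$ is a power of $p$, then the monomials $x^j$ with $0\le j_i<d_i$ restrict to a basis of the functions on $S$.
\end{lemma}

\begin{proof}
These monomials span the same space as the integer-valued polynomials $\prod_i\binom{x_i}{j_i}$ with $0\le j_i<d_i$. Since $(1+T)^{d_i}\equiv1+T^{d_i}\pmod p$, the residue of $\binom{x_i}{j_i}$ modulo $p$ depends only on $x_i$ modulo $d_i$ when $j_i<d_i$. The matrix of values of these polynomials on $S$ is therefore congruent modulo $p$ to their matrix of values on the box. The latter is a tensor product of Pascal matrices, which are unitriangular. So the determinant is $\pm1$ modulo $p$.
\end{proof}

When several primes divide $\delta$ we use the convexity of the Voronoi cell instead.

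\begin{lemma}\label{lem:digits}
For any $\delta$, every function on $S$ is the restriction of a polynomial of degree at most $\sum_i(d_i-1)\log_2d_i$.
\end{lemma}

\begin{proof}
For $l\ge0$ let $N_l$ be the product of those $d_i$ which exceed $2^l$. We claim that $S$ has at most $N_l$ points in each class modulo $2^lL'$. Let $q$ be the largest of $1,d_1,\dots,d_n$ which is at most $2^l$, and write the points of $S$ in the class as $s=s_0+2^ly_s$ with $y_s\in L'$. Suppose that $v=q(y_s-y_{s'})$ lies in $L$. The interior of $V_L$ is convex and symmetric, so it contains $(s-s')/2$ and hence $v/2$. This forces $v=0$. Thus the $qy_s$ are distinct elements of $q(L'/L)$, a group of order at most $N_l$. This proves the claim.

Now consider functions $S\to\zz/2$. Call $\binom{x_i}{2^l}$ modulo $2$ a \emph{digit of level $l$}; it is a binary digit of $x_i$. The digits of level less than $l$ determine the class modulo $2^lL'$. Finitely many digits separate the points of $S$, so the products of distinct digits from this finite set span all functions.

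Suppose that such a product has $w_l$ factors of level at least $l$, and that $2^{w_l}>N_l$ for some $l$. On each class modulo $2^lL'$ these $w_l$ digits omit some pattern of values. On that class their product is therefore a linear combination of its proper subproducts. Multiply this relation by the remaining factors and by the indicator function of the class, which is a polynomial in digits of level less than $l$, and sum over the classes. This rewrites the original product in terms of smaller ones, where products are ordered lexicographically by their numbers of factors of each level, starting from the top.

It follows that the products with $w_l\le\log_2N_l$ for all $l$ span the functions $S\to\zz/2$. The corresponding products of binomial coefficients then span the rational-valued functions on $S$. Each has degree
$$w_0+\sum_{l\ge1}2^{l-1}w_l\le\sum_i\log_2d_i\,\Big(1+\sum_{l\ge1,\ 2^l<d_i}2^{l-1}\Big)\le\sum_i(d_i-1)\log_2d_i.$$
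\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:moment}]
(a) Multiplying the form by a power of $p$ multiplies $I(L)$ and each $m_i$ by that power. So we may assume that $L$ is integral, with $m_i=d_i$. Apply Proposition \ref{prop:key} to the box $J$ of Lemma \ref{lem:box}, on which $|j|$ has mean $\frac12\sum(d_i-1)$.

(b) Order the monomials by degree and then lexicographically. Let $J$ consist of those $j$ for which $x^j$ is not, on $S$, a linear combination of earlier monomials. This set is closed downwards and gives a basis. By Lemma \ref{lem:digits}, $2|j|\le\gamma(L'/L)$ for all $j\in J$. Now apply Proposition \ref{prop:key}.
\end{proof}

\section{Applications}\label{sec:app}

We identify $G=H_1(Y;\zz)$ with $H^2(Y;\zz)$, which acts freely and transitively on $\spinc(Y)$. For a subgroup $H\subset G$ let $H^\perp$ be its annihilator under the linking pairing, and define
$$\kappa(H)=\alpha\big(H/(H\cap H^\perp)\big)-\beta\big(H^\perp/(H\cap H^\perp)\big).$$
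Thus $\kappa(0)=-\beta(G)$ and $\kappa(G)=\alpha(G)$. The inequalities of Theorem \ref{thm:top} are the cases $H=0$ and $H=G$ of the next result.

\begin{theorem}\label{thm:sub}
Let $Y$ and $X$ be as in Theorem \ref{thm:top}. For every subgroup $H\subset G$ and every $\st\in\spinc(Y)$,
$$\max_{g\in H}d(Y,\st+g)\ge\frac{\kappa(H)}4,\qquad
\frac1{|H|}\sum_{g\in H}d(Y,\st+g)\ge\frac{2\kappa(H)-\beta(G)}{12}.$$
\end{theorem}

\begin{proof}[Proof of Theorems \ref{thm:sub} and \ref{thm:top}]
Let $L$ be $H_2(X;\zz)$ with the negative of the intersection form, and let $n$ be its rank. As $H_1(X;\zz)$ is torsion-free, $H^2(X;\zz)=L'$ and $G=L'/L$, and the linking pairing is induced, up to sign, by the inner product. The first Chern class identifies $\spinc(Y)$ with the set of characteristic covectors modulo $2L$. Choose a covector $2x$ representing $\st$. Then (\ref{eq:os}) gives
\begin{equation}\label{eq:dD}
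4d(Y,\st+g)\ge n-4D_L(x+g)\qquad\text{for all }g\in L'/L.
\end{equation}

Write $H=M/L$, so that $H^\perp=M'/L$. Both $M/(M\cap M')$ and $M'/(M\cap M')$ are $p$-groups, so $M$ is $p$-primary by the theory of elementary divisors. Let $(m_i)$ be its type. The $m_i>1$ are the invariant factors of $H^\perp/(H\cap H^\perp)$, and the $m_i<1$ are the reciprocals of those of $H/(H\cap H^\perp)$. By Theorem \ref{thm:moment}(a),
\begin{equation}\label{eq:IM}
12I(M)\le n-\kappa(H).
\end{equation}
In the same way $12I(L)\le n+\beta(G)$.

The minimum of $D_L(x+g)$ over $g\in H$ is $D_M(x)$, which is at most $3I(M)$ by Proposition \ref{prop:mag}. By the same proposition its mean is at most $I(L)+2I(M)$. Substituting in (\ref{eq:dD}) proves Theorem \ref{thm:sub}.

If equality holds in the first inequality of Theorem \ref{thm:sub}, then $D_M(x)=3I(M)$ and so $M$ has an orthogonal basis. For $H=0$ or $H=G$ the lattice $M$ is $L$ or $L'$, and $L$ is diagonal.
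\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:gen}]
Inequality (\ref{eq:dD}) holds for any $G$. Together with Proposition \ref{prop:mag} and Theorem \ref{thm:moment}(b) it gives the bound on the minimum.

For the maximum we remove the other primes by gluing copies of $L$, a device also used in \cite{os2}. Write $G=G_p\oplus K$. By the four squares theorem and quaternion multiplication there is an integer $4\times4$ matrix $A$ with $A^TA=(2|K|-1)\,\mathrm{Id}$. The graph $\Gamma=\{(g,Ag):g\in K^4\}$ is isotropic of order $|K|^4$, so it is its own annihilator in $K^8$.

Let $M$ be the lattice with $M/L^8=G_p^8\oplus\Gamma$. Then $M'/L^8=\Gamma$, so $M'$ is integral with discriminant group $G_p^8$. Since $M\subset(L')^8$, Corollary \ref{cor:elkies}(b) applied to $M'$ gives
$$32D_{L'}(x)\le4D_M(x,\dots,x)\le8n-8\alpha(G_p).$$
The bound on the maximum now follows from (\ref{eq:dD}). Finally, if $G$ needs $r$ generators then so does some $G_p$, and $\alpha(G_p)\ge r/2$.
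\end{proof}

\subsection{Examples}

\begin{example}
Let $Y$ be the boundary of the boundary connected sum of the disk bundles over $S^2$ with Euler numbers $-d_1,\dots,-d_r$, where the $d_i$ are powers of $p$. Equality holds in the first and third inequalities of Theorem \ref{thm:top}, and in the second if $p$ is odd.
\end{example}

\begin{proof}
By the formula for lens spaces and additivity \cite{osz}, the correction terms are $\frac14\sum(1-y_i^2/d_i)$, where $y_i\equiv d_i\pmod2$ and $-d_i<y_i\le d_i$. The number $y_i^2$ has maximum $d_i^2$ and mean $(d_i^2+2)/3$. Its minimum is $1$ when $d_i$ is odd.
\end{proof}

\begin{example}
Let $Y$ and $X$ be as in Theorem \ref{thm:top}, and suppose that $H=H^\perp$. Then every $H$-orbit in $\spinc(Y)$ contains a structure with $d\ge0$.
\end{example}

\begin{proof}
In this case $\kappa(H)=0$.
\end{proof}

Here $M$ is unimodular, and Elkies' theorem accounts for just one orbit, the one containing the characteristic vectors of $M$. See \cite{larson} for the use of that orbit.

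\subsection{Torsion and connected sums}

The bound for the spin structure needs no hypothesis on the first homology of $X$. Since it is additive, it can exclude all multiples of $Y$ at once.

\begin{corollary}
Let $Y$ be a rational homology sphere with $G=H_1(Y;\zz)$ of odd order, and let $\st_0$ be its spin structure. Suppose that $4d(Y,\st_0)<-\gamma(G)$, or that $G$ is a $p$-group and $4d(Y,\st_0)<-\beta(G)$. Then no connected sum of one or more copies of $Y$ bounds a negative-definite four-manifold.
\end{corollary}

\begin{proof}
Taking $m$ copies multiplies each of $d(Y,\st_0)$, $\beta(G)$ and $\gamma(G)$ by $m$, so it is enough to treat $Y$ itself. Suppose that $Y=\partial X$ with $X$ negative-definite, and let $L$ be $H_2(X;\zz)$ modulo torsion, with the sign of the form reversed. The group $L'/L$ is a quotient of the image of $H^2(X;\zz)$ in $G$. Hence $\beta(L'/L)\le\beta(G)$ and $\gamma(L'/L)\le\gamma(G)$.

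The $\spinc$ structures on $Y$ which extend over $X$ form a set of odd cardinality preserved by conjugation. One of them is therefore self-conjugate, so $\st_0$ extends. Changing an extension by elements of $H^2(X,Y;\zz)$ moves its Chern class, modulo torsion, through a whole coset of $2L$. Thus (\ref{eq:os}) and Proposition \ref{prop:mag} give $4d(Y,\st_0)\ge n-12I(L)$, where $n$ is the rank of $L$. This contradicts Theorem \ref{thm:moment}.
\end{proof}

\begin{remark}
Two sharp statements are not proved here. The first is Corollary \ref{cor:elkies} for groups whose order has several prime factors, where Lemma \ref{lem:box} is unavailable. The second concerns $p=2$. Corollary \ref{cor:elkies}(b) is then sharp for general cosets, but the characteristic coset of the diagonal lattice is shorter. That lattice suggests $4\max d\ge r$ for a $2$-group with $r$ cyclic summands, which for $r=1$ is proved in \cite{os2}.
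\end{remark}

\end{document}
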